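\documentclass{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\stres}{\mathbb{S}^3}
\newcommand{\escpr}[1]{\langle #1\rangle}
\newcommand{\Sg}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

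\begin{document}

\title[Embedded area-stationary surfaces in the sub-Riemannian $\stres$]
{Embedded area-stationary surfaces in the sub-Riemannian three-sphere: classification and examples of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the complete embedded $C^2$ surfaces in the sub-Riemannian three-sphere which are area-stationary with or without a volume constraint. All of them are compact. For each value $H$ of the mean curvature there are a Pansu sphere, a torus with two singular circles, and a Clifford torus. There is nothing else if $H/\sqrt{1+H^2}$ is irrational. In the rational case the remaining surfaces form an infinite-dimensional family of tori, which we parameterize explicitly by closed curves in $\sph^2$. The proof rests on a representation formula for all complete constant mean curvature surfaces with empty singular set, and the method also applies in the Heisenberg group.

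We then construct closed embedded area-stationary surfaces of class $C^{1,1}$ and of every genus. This answers a question of Cheng, Hwang, Malchiodi and Yang, who proved that the genus is at most one in class $C^2$. Our surfaces are made of pieces of quadrics. They are the limits of the Lawson type minimal surfaces of the Berger spheres when the length of the fibers tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a sub-Riemannian manifold lengths are measured only along a given distribution of tangent planes. Surfaces still have a natural area, and its critical points, with or without a volume constraint, take the place of the minimal and constant mean curvature surfaces of Riemannian geometry. In dimension three the corresponding equation is not elliptic. It says that the surface is ruled by geodesics away from the \emph{singular set}, where the surface is tangent to the distribution.

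Much of this theory was developed for the isoperimetric problem in the Heisenberg group $\hh^1$. M.~Ritor\'e and C.~Rosales \cite{rr} proved that the compact $C^2$ critical points in $\hh^1$ are Pansu's spheres, and a solution of the isoperimetric problem without regularity assumptions has recently been announced in \cite{ckl}. The three-sphere contains many more critical points. Here the natural model is the theory in the round metric, where H.~B.~Lawson \cite{lawson} constructed embedded minimal surfaces of every genus, S.~Brendle \cite{brendle} proved that the Clifford torus is the only embedded minimal torus, and B.~Andrews and H.~Li \cite{al} classified the embedded tori of constant mean curvature. In this paper we obtain the sub-Riemannian counterparts of these three theorems.

Let us recall what is known in $(\stres,g_h)$, where $g_h$ is the restriction of the round metric to the planes orthogonal to the Hopf fibers. J.-H.~Cheng, J.-F.~Hwang, A.~Malchiodi and P.~Yang \cite[Thm.~E and Cor.~F]{chmy} showed that a closed $C^2$ surface of bounded mean curvature has genus zero or one. A.~Hurtado and C.~Rosales \cite{hr1} classified the complete volume-preserving area-stationary $C^2$ surfaces with non-empty singular set. They also described the rotational examples, and proved that a compact embedded surface with empty singular set and constant mean curvature $H$ is a Clifford torus when $H/\sqrt{1+H^2}$ is irrational. Two problems were left open. The first one, raised in \cite{hr1}, is to classify the complete surfaces with empty singular set. Further examples, containing a Hopf circle, were found in \cite{hr2}, and all of these surfaces are unstable \cite{rosales}, but the family itself remained undetermined, see the introduction of \cite{hr3}. The second one, posed at the end of the introduction of \cite{chmy2}, is whether a closed $C^1$ surface of bounded mean curvature can have genus greater than one.

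In Section~\ref{sec:empty} we solve the first problem. Write $H=\cot 2r$ with $0<r\leq\pi/4$. In Theorem~\ref{th:representation} we show that every complete surface with empty singular set and constant mean curvature $H$ is parameterized by
\[
e^{it}\big(\cos r\,e^{is\tan r}\,\beta(t)+\sin r\,e^{-is\cot r}\,\beta(t)^\perp\big),\qquad (t,s)\in\rr^2,
\]
where $\beta$ is a horizontal curve in $\stres$ of speed less than $\sqrt{1+H^2}$. The behaviour of a family of geodesics along a single ruling is well known, see \cite{rr}, \cite{rosales} and \cite{chmy2}, and local normal forms in $\hh^1$ were given by H.-L.~Chiu and H.-F.~Liu \cite{cl}. The point here is that the surface carries canonical global coordinates.

In Section~\ref{sec:embedded} we decide which surfaces are embedded. It is helpful to think of a surface with empty singular set as a timelike curve in a Lorentzian space of geodesics, where the light cone of a geodesic consists of the geodesics that meet it. For $H=0$ this is the classical identification of the Lagrangian planes in $\rr^4$ with the Einstein universe, see for instance \cite{dmn}. We compute the light cone for any $H$, and we show that a complete timelike curve which avoids it has to close up at the first opportunity. This gives a necessary and sufficient condition on $\beta$ in Theorem~\ref{th:embedded}. For example, the embedded minimal tori with empty singular set correspond to the $\pi$-periodic curves of speed less than one in the sphere of radius $1/2$, and all of them have area $2\pi^2$. After determining which of the surfaces with singular curves in \cite{hr1} are embedded, we arrive in Theorem~\ref{th:classification} at \emph{the list of all complete embedded volume-preserving area-stationary $C^2$ surfaces in $(\stres,g_h)$}. The same method yields in Theorem~\ref{th:heisenberg} all the complete embedded surfaces in $\hh^1$ with empty singular set and non-zero constant mean curvature.

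In Section~\ref{sec:genus} we solve the second problem. Theorem~\ref{th:genus} provides, for any integers $m,k\geq2$, \emph{a closed embedded area-stationary surface of class $C^{1,1}$ and genus $(m-1)(k-1)$}. By the result of \cite{chmy} the class $C^{1,1}$ cannot be replaced by $C^2$. The construction combines Lawson's geodesic quadrilateral with the functions that define the area-minimizing cones found in $\hh^1$ by M.~Ritor\'e \cite{ritore}, and the surfaces are given by an explicit equation. In Theorem~\ref{th:minimizing} we prove that they minimize the perimeter in a natural class of sets. As a consequence they are the limits of the minimal surfaces constructed by F.~Torralbo \cite{torralbo} in the Berger spheres, as these converge to $(\stres,g_h)$.

We do not attempt a classification below the class $C^2$, and we do not know whether there are embedded $C^1$ examples of higher genus with $H\neq0$.

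\section{Preliminaries}
\label{sec:prelim}

We regard $\stres$ as the unit sphere of $\cc^2$ with the Hermitian product $(z,w)=z_1\bar w_1+z_2\bar w_2$. Its real part $\escpr{\cdot\,,\cdot}$ is the round metric, with Levi-Civita connection $D$ and volume form $dv$. The \emph{Hopf field} is $V(z)=iz$, and the \emph{contact form} is $\omega=\escpr{\cdot\,,V}$. A tangent vector is \emph{horizontal} if it lies in $\ker\omega$. We write $X_h$ for the horizontal projection of $X$, and $J(X)=D_XV$, so that $J(X)=iX$ if $X$ is horizontal. The unitary maps and the complex conjugation preserve the horizontal distribution, and two surfaces are \emph{congruent} if they differ by a composition of such maps. We denote by $\sph^2$ the round sphere of radius $1/2$ and by $\mathcal F:\stres\to\sph^2$ the Hopf map. The distance $\delta$ between $\mathcal F(z)$ and $\mathcal F(w)$ satisfies $\cos\delta=|(z,w)|$, and $d\omega$ is twice the pull-back of the area form of $\sph^2$.

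Our surfaces are connected, oriented and immersed. A surface is \emph{embedded} if the immersion is injective, and \emph{complete} if the metric induced by $\escpr{\cdot\,,\cdot}$ is complete. The \emph{area} of a $C^1$ surface $\Sg$ with unit normal $N$ is
\[
A(\Sg)=\int_\Sg|N_h|\,d\Sg .
\]
If $\Sg$ bounds a set $E$, then $A(\Sg)$ equals the \emph{perimeter} $\mathcal P(E)=\sup\int_E\divv X\,dv$, where $X$ ranges over the horizontal Lipschitz vector fields with $|X|\leq1$. The singular set is $\Sg_0=\{N_h=0\}$. On $\Sg-\Sg_0$ we put $\nu_h=N_h/|N_h|$ and $Z=J(\nu_h)$. The field $Z$ is tangent to $\Sg$, and its integral curves are the \emph{characteristic curves}. If $\Sg$ is $C^2$, its \emph{mean curvature} $H$ is determined by $D_ZZ=-2HJ(Z)$. For any unit horizontal $C^1$ field $X$ extending $\nu_h$, a computation in the frame $\{Z,\nu_h,V\}$ gives
\begin{equation}
\label{eq:div}
\divv X=\escpr{D_Z\nu_h,Z}=-2H\qquad\text{on }\Sg-\Sg_0 .
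\end{equation}
Thus $H$ is constant if and only if the characteristic curves are \emph{geodesics of curvature $H$}, that is, horizontal unit speed solutions of $\ddot\ga+\ga+2Hi\dot\ga=0$. By reversing $N$ we shall always assume that $H\geq0$.

A surface is \emph{area-stationary} if the first derivative of $A$ vanishes for all compactly supported variations. It is \emph{volume-preserving area-stationary} if this holds for the variations that preserve the enclosed volume. For a $C^2$ surface the latter means that $H$ is constant and that the characteristic curves are orthogonal to the singular curves, and the former means that in addition $H=0$, see \cite[Thm.~4.5]{hr1}. We will use the following results from \cite[Thm.~4.3, Rem.~4.4 and \S\S5.1--5.2]{hr1}, which build on \cite{chmy}.

\begin{theorem}[\cite{hr1}]
\label{th:known}
Let $\Sg$ be a complete volume-preserving area-stationary $C^2$ surface with mean curvature $H$ and $\Sg_0\neq\emptyset$.
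\begin{itemize}
\item[(i)] If $\Sg$ has an isolated singular point, then it is congruent to the Pansu sphere $\mathcal S_H$, formed by the geodesics of curvature $H$ and length $\pi/\sqrt{1+H^2}$ issuing from a point.
\item[(ii)] Otherwise $\Sg_0$ consists of complete geodesics. At each of their points two characteristic arcs arrive orthogonally from opposite directions. Each such arc has finite length and, when oriented by $Z$, it runs from a singular curve where $N=V$ to one where $N=-V$.
\item[(iii)] If a singular curve is a great circle, then $\Sg$ is congruent to a torus $\mathcal C_{0,H}$ with two singular great circles.
\end{itemize}
The surfaces $\mathcal S_H$ and $\mathcal C_{0,H}$ are $C^2$, embedded and volume-preserving area-stationary.
\end{theorem}

\section{Complete surfaces with empty singular set}
\label{sec:empty}

Fix $H\geq0$ and write $H=\cot2r$ with $r\in(0,\pi/4]$. We define
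\[
\Phi_s=\diag\big(e^{is\tan r},e^{-is\cot r}\big),\qquad \ga(s)=\Phi_s(\cos r,\sin r).
\]
The curve $\ga$ is a geodesic of curvature $H$ contained in the \emph{Clifford torus} $\mathcal T=\{|z_1|=\cos r\}$. Since $U(2)$ acts simply transitively on the unit horizontal vectors, every geodesic of curvature $H$ is $U\ga(s)$ for a unique $U\in U(2)$. Its Hopf projection is the circle of radius $r$ centered at the projection of the first column of $U$.

We will repeatedly use the identity
\begin{equation}
\label{eq:diag}
\diag(e^{i\phi_1},e^{i\phi_2})=e^{i\theta}\,\Phi_s,\qquad \theta=\phi_1\cos^2r+\phi_2\sin^2r,\quad s=(\phi_1-\phi_2)\sin r\cos r .
\end{equation}
It shows that this matrix belongs to the group $\{\Phi_s\}_{s\in\rr}$ if and only if $\theta$ belongs to
\[
G=2\pi\,(\zz\cos^2r+\zz\sin^2r).
\]
Note that $H/\sqrt{1+H^2}=1-2\sin^2r$. If this number is irrational then $G$ is dense in $\rr$. Otherwise we write $\sin^2r=p/n$ in lowest terms. In this case $G=(2\pi/n)\,\zz$, and $\ga$ is a simple closed curve of length $\ell=2\pi\sqrt{p(n-p)}$. We refer to these as the \emph{irrational} and the \emph{rational} case.

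A horizontal $C^2$ curve $\beta:\rr\to\stres$ is \emph{admissible} if $|\dot\beta|\sin2r<1$ everywhere. We allow $\dot\beta$ to vanish. Let $\beta^\perp=(-\bar\beta_2,\bar\beta_1)$, and let $U_\beta(t)$ be the unitary matrix with columns $e^{it}\beta(t)$ and $e^{it}\beta(t)^\perp$. We define
\[
F_\beta(t,s)=U_\beta(t)\,\ga(s)=e^{it}\big(\cos r\,e^{is\tan r}\beta(t)+\sin r\,e^{-is\cot r}\beta(t)^\perp\big).
\]
If $\beta$ is constant then $F_\beta$ parameterizes a surface congruent to $\mathcal T$.

\begin{theorem}
\label{th:representation}
\begin{itemize}
\item[(i)] If $\beta$ is admissible, then $F_\beta$ is a $C^2$ immersion with empty singular set and constant mean curvature $H$, for which $Z=\partial F_\beta/\partial s$. It is complete if $\sup|\dot\beta|\sin2r<1$.
\item[(ii)] Let $\Sg$ be a complete $C^2$ surface with empty singular set and constant mean curvature $H$. Then there are an admissible curve $\beta$ and a discrete group $\Lambda$ of translations of $\rr^2$ leaving $F_\beta$ invariant, such that $\Sg$ is the immersion of $\rr^2/\Lambda$ induced by $F_\beta$.
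\end{itemize}
\end{theorem}

\begin{proof}
Let $U(t)$ be any $C^1$ curve in $U(2)$, let $F(t,s)=U(t)\ga(s)$, and write
\[
\Omega=U^{-1}\dot U=\begin{pmatrix} ia_1&-\bar b\\ b& ia_2\end{pmatrix}.
\]
The function $v=\omega(F_t)=\im(\Omega\ga,\ga)$ satisfies
\begin{equation}
\label{eq:v}
v=a_1\cos^2r+a_2\sin^2r+\sin2r\,\im\big(b\,e^{2is/\sin2r}\big),\qquad v_s=2\escpr{F_t,J(F_s)} .
\end{equation}
We say that $U$ is \emph{normalized} if $a_1=a_2=1$. Up to a translation of $t$, this means that $U=U_\beta$ for a horizontal curve $\beta$, and then $|b|=|\dot\beta|$.

If $\beta$ is admissible then $v\geq1-|\dot\beta|\sin2r>0$. As $F_s$ is a unit horizontal vector, $F_\beta$ is an immersion without singular points. Its characteristic curves are geodesics of curvature $H$. Since $|F_t|$ is bounded, the induced metric is comparable to $dt^2+ds^2$ when $\inf v>0$. This proves (i).

Let $\Sg$ be as in (ii). The unit $C^1$ field $Z$ has a complete flow. Applying it to a short $C^1$ curve on which $\omega$ is positive, we obtain a $C^1$ local parameterization of $\Sg$ of the form $U(t)\ga(s)$, defined for all $s\in\rr$. As there are no singular points, $v>0$. Hence
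\[
a_1\cos^2r+a_2\sin^2r>|b|\sin2r .
\]
Replacing $U(t)$ by $U(t)\Phi_{g(t)}$ adds $\dot g\,(\tan r,-\cot r)$ to $(a_1,a_2)$, so we can arrange that $a_1=a_2$. After a change of the parameter $t$ we may assume that $U$ is normalized, and then $|b|\sin2r<1$.

The transition map between two such parameterizations preserves $\partial_s$, so it has locally the form $(t,s)\mapsto(\theta(t),s+g(t))$. Then $U(t)=\widetilde U(\theta(t))\,\Phi_{g(t)}$. Comparing the diagonal entries of $\Omega$ we get $(1,1)=\dot\theta\,(1,1)+\dot g\,(\tan r,-\cot r)$, so that $\dot\theta=1$ and $\dot g=0$. Therefore $\Sg$ has an atlas whose transition maps are translations, and $dt^2+ds^2$ is a well defined flat metric on $\Sg$. We have $|F_s|=1$ and $|F_t|\leq1+|b|<1+1/\sin2r$. So the induced metric is bounded above by a multiple of the flat one, and the flat metric is complete. It follows that $\Sg=\rr^2/\Lambda$ for a discrete group of translations $\Lambda$. After a translation of $t$, the immersion lifts to $F_\beta$ for a horizontal $C^1$ curve $\beta:\rr\to\stres$ with $|\dot\beta|\sin2r<1$.

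It remains to see that $\beta$ is $C^2$. From $\escpr{F_t,N}=0$, $J(Z)=-\nu_h$ and \eqref{eq:v} we obtain $v_s/v=2\escpr{N,V}/|N_h|$, which is a $C^1$ function of $(t,s)$. By integration $v(t,s)/v(t,0)$ is $C^1$, and so is its mean value $1/v(t,0)$ over a period in $s$. Thus $v$ and its Fourier coefficient $b$ are $C^1$. Since $\dot U=U\Omega$, we conclude that $U$ is $C^2$.
\end{proof}

A translation by $(T,S)$ leaves $F_\beta$ invariant if and only if $U_\beta(t+T)\Phi_S=U_\beta(t)$ for all $t$. By \eqref{eq:diag}, for a given $T$ there is such an $S$ if and only if there is $\phi_0\in\rr$ with
\begin{equation}
\label{eq:period}
\beta(t+T)=e^{i\phi_0}\beta(t)\ \text{ for all }t,\qquad T+\phi_0\cos2r\in G .
\end{equation}

\begin{corollary}
\label{cor:compact}
In the rational case $F_\beta$ induces an immersed torus if and only if \eqref{eq:period} holds for some $T>0$. In the irrational case every compact $C^2$ surface with empty singular set and constant mean curvature $H$ covers a Clifford torus.
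\end{corollary}

\begin{proof}
In the rational case $(0,\ell)$ is a period of $F_\beta$, and the claim follows. Suppose that $\Lambda$ is a lattice and $\beta$ is not constant. The first components of the elements of $\Lambda$ are periods of the non-constant curve $\mathcal F\circ\beta$, so they form a discrete group. Hence $\Lambda$ contains some $(0,S)$ with $S\neq0$. Then $\Phi_S$ is the identity and $\tan^2r$ is rational.
\end{proof}

\section{Classification results for complete embedded surfaces}
\label{sec:embedded}

\subsection{Intersections of characteristic curves}

Let $\beta$ be admissible and $\ga_t=F_\beta(t,\cdot)$. The geodesic $\ga_t$ projects onto the circle of radius $r$ centered at $c(t)=\mathcal F(\beta(t))$. Denote by $\delta=\delta(t,t')$ the distance from $c(t)$ to $c(t')$, and by $I_t$ the largest interval containing $t$ on which $\delta(t,\cdot)<2r$. For $t'\in I_t$ we write
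\[
\big(\beta(t'),\beta(t)\big)=e^{i\phi}\cos\delta,
\]
where $\phi=\phi(t,t')$ is continuous in $t'$ and $\phi(t,t)=0$. We define
\[
\Theta=t'-t+\phi\cos2r,\qquad\Theta_\pm=\Theta\pm h(\delta),\qquad
h(\delta)=\int_0^\delta\sqrt{\sin^22r-\cos^22r\,\tan^2x}\;dx .
\]
The function $h$ is strictly increasing on $[0,2r]$. The substitution $\sin x=\sin2r\,\sin y$ gives
\begin{equation}
\label{eq:h}
h(2r)=\frac\pi2\,(1-\cos2r)=\pi\sin^2r .
\end{equation}

\begin{lemma}
\label{lem:meet}
Let $t'\in I_t$. The geodesics $\ga_t$ and $\ga_{t'}$ meet if and only if $\Theta_+\in G$ or $\Theta_-\in G$. If they meet and $\delta=0$, then they differ by a translation of $s$. If they meet and $\delta>0$, then they have different tangent lines at any common point.
\end{lemma}

\begin{proof}
Let $R_\delta\in SO(2)\subset SU(2)$ be the rotation of angle $\delta$. The matrix $e^{-i(t'-t)}U_\beta(t)^{-1}U_\beta(t')$ lies in $SU(2)$ and its first entry is $e^{i\phi}\cos\delta$. So it can be written as $\diag(e^{ix},e^{-ix})\,R_\delta\,\diag(e^{iy},e^{-iy})$ with $x+y=\phi$. By \eqref{eq:diag},
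\[
U_\beta(t)^{-1}U_\beta(t')=e^{i\Theta}\,\Phi_{s_1}R_\delta\,\Phi_{s_2}
\]
for some $s_1$ and $s_2$. Hence it suffices to consider the geodesics $\ga$ and $e^{i\Theta}R_\delta\ga$. The case $\delta=0$ is now clear, so we assume that $\delta>0$.

On $\mathcal T$ we consider the function $\vartheta(z)=\cos^2r\,\arg z_1+\sin^2r\,\arg z_2$, which is defined modulo $G$. We have $\ga(\rr)=\{\vartheta\in G\}$, $\vartheta(e^{i\theta}z)=\vartheta(z)+\theta$, and $d\vartheta=\omega$ on $\mathcal T$. Let $z\in\mathcal T$ and $\xi=\arg(z_1\bar z_2)$. Expanding the equality $|z_1\cos\delta-z_2\sin\delta|^2=\cos^2r$, we see that $R_\delta z\in\mathcal T$ if and only if
\[
\cos\xi=-\tan\delta\,\cot2r .
\]
This determines two Hopf fibers, on which $\sin2r\,\sin\xi=\pm h'(\delta)$. Both of them meet $\ga$. Choose a point $z=z(\delta)$ on one of these fibers, depending smoothly on $\delta\in[0,2r)$. Since $R_\delta$ preserves $\omega$,
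\[
\frac{d}{d\delta}\big(\vartheta(R_\delta z)-\vartheta(z)\big)=\im(R_{\pi/2}\,z,z)=2\im(z_1\bar z_2)=\pm h'(\delta).
\]
Therefore $\vartheta(e^{i\Theta}R_\delta z)=\vartheta(z)+\Theta\pm h(\delta)$ modulo $G$ on the two fibers, which proves the first assertion. The last one holds because two circles of radius $r$ in $\sph^2$ with centers at distance $\delta\in(0,2r)$ cross transversally.
\end{proof}

\begin{lemma}
\label{lem:monotone}
The functions $\Theta_+(t,\cdot)$ and $\Theta_-(t,\cdot)$ are strictly increasing on $I_t$. Moreover, $\partial\Theta/\partial t'\geq1-\cot2r\,\tan\delta$.
\end{lemma}

\begin{proof}
Dots denote derivatives with respect to $t'$. As $\beta$ is horizontal, $\dot\beta=b\,\beta^\perp$ with $|b|\sin2r<1$. So the derivative of $e^{i\phi}\cos\delta$ has modulus $|b|\sin\delta$. In particular $|\dot\phi|\leq|b|\tan\delta$, which gives the bound for $\dot\Theta$. Where $\delta>0$ we have $\dot\delta^2+\dot\phi^2\cot^2\delta=|b|^2$, and the Cauchy--Schwarz inequality yields
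\[
|\dot\phi|\cos2r+h'(\delta)\,|\dot\delta|\leq|b|\sqrt{\cos^22r\,\tan^2\delta+h'(\delta)^2}=|b|\sin2r<1 .
\]
The function $\delta$ is Lipschitz, and $\dot\delta=\dot\phi=0$ almost everywhere on $\{\delta=0\}$. Thus $\Theta_\pm$ are locally Lipschitz and $\dot\Theta_\pm>0$ almost everywhere.
\end{proof}

\subsection{Embedded surfaces with empty singular set}

In the rational case we say that an admissible curve $\beta$ is \emph{simple} if $c=\mathcal F\circ\beta$ satisfies $\delta(t,t')<2r$ for all $t,t'$, and there is $T>0$ such that
\begin{equation}
\label{eq:simple}
\beta(t+T)=e^{i\phi_0}\beta(t)\ \text{ for all }t,\qquad T+\phi_0\cos2r=\frac{2\pi}{n},\qquad\text{where }\phi_0=\phi(0,T).
\end{equation}
So $c$ is a closed curve of diameter less than $2r$, and $\phi_0$ is its holonomy. The curve $c$ may have self-intersections.

\begin{theorem}
\label{th:embedded}
Let $\Sg$ be a complete embedded $C^2$ surface with empty singular set and constant mean curvature $H$, and let $\beta$ be as in Theorem~\ref{th:representation}. In the irrational case $\beta$ is constant, and $\Sg$ is congruent to $\mathcal T$. In the rational case $\beta$ is simple. Conversely, if $\beta$ is simple then the image $\Sg_\beta$ of $F_\beta$ is an embedded torus with empty singular set, constant mean curvature $H$, and area $\ell\,T$.
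\end{theorem}

\begin{proof}
Since $\Sg$ is embedded, two characteristic curves through the same point of $\stres$ have the same tangent vector. By Lemma~\ref{lem:meet},
\begin{equation}
\label{eq:avoid}
t'\in I_t\ \text{ and }\ \Theta_+(t,t')\in G\quad\Longrightarrow\quad\delta(t,t')=0 .
\end{equation}
If $\beta$ is not constant then $\delta(t,\cdot)>0$ on some open subinterval of some $I_t$. There $\Theta_+$ is continuous and strictly increasing, and it avoids $G$. This is impossible if $G$ is dense.

Consider the rational case and put $\theta_0=2\pi/n$. By \eqref{eq:h} we have $\theta_0\leq2h(2r)$. Fix $t$, and let $[t,t_1)$ be the maximal interval contained in $I_t$ on which $\Theta_+<\theta_0$. On this interval
\[
2h(\delta)=\Theta_+-\Theta_-<2h(2r)-\Theta_- .
\]
As $\Theta_-$ increases strictly from $0$, there is $\delta_0<2r$ such that $\delta\leq\delta_0$ on $[t,t_1)$. By Lemma~\ref{lem:monotone} the derivative of $\Theta$ is at least $1-\cot2r\,\tan\delta_0>0$. Since $\Theta<\theta_0$, the number $t_1$ is finite. Hence $t_1\in I_t$ and $\Theta_+(t,t_1)=\theta_0$. From \eqref{eq:avoid} we get $\delta(t,t_1)=0$ and $\Theta(t,t_1)=\theta_0$.

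Now $\ga_{t_1}$ and $\ga_t$ differ by a translation of $s$. The immersion of $\rr^2/\Lambda$ is injective, so $\Lambda$ contains an element with first component $T=t_1-t$. By \eqref{eq:period} the curve $c$ is $T$-periodic, and therefore $\delta(t,t')\leq\delta_0<2r$ for all $t'$. As $t$ is arbitrary, the condition on the diameter holds. The choice $t=0$ gives \eqref{eq:simple}.

Conversely, let $\beta$ be simple. By \eqref{eq:period} the map $F_\beta$ is invariant under a lattice generated by $(0,\ell)$ and some $(T,S)$. The function $\phi$ is continuous on $\rr^2$, so $\phi(t,t+T)=\phi_0$ and $\Theta_\pm(t,t+T)=\theta_0$ for all $t$. Lemma~\ref{lem:monotone} gives
\[
0<\Theta_-(t,t')\leq\Theta_+(t,t')<\theta_0\qquad\text{for }t<t'<t+T .
\]
By Lemma~\ref{lem:meet} the simple closed curves $\ga_t$ with $t\in[0,T)$ are pairwise disjoint. So the induced immersion of the torus is an embedding. Finally $|N_h|\,d\Sg=v\,ds\,dt$, and $v$ has mean value $1$ on each $\ga_t$ by \eqref{eq:v}.
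\end{proof}

\begin{example}
\label{ex:tori}
1. For $H=0$ we have $r=\pi/4$ and $n=2$, so \eqref{eq:simple} says that $c$ has period $\pi$. The condition on the diameter follows from $|\dot c|<1$. Hence the complete embedded minimal surfaces with empty singular set are the tori
\[
\frac{e^{it}}{\sqrt2}\,\big(e^{is}\beta(t)+e^{-is}\beta(t)^\perp\big),
\]
where $\beta$ is a horizontal lift of an arbitrary $C^2$ curve $c:\rr/\pi\zz\to\sph^2$ with $|\dot c|<1$. All of them have area $2\pi^2$.

2. In any rational case, let $\beta_0$ be a horizontal lift of a $1$-periodic $C^2$ curve in $\sph^2$ with small speed. Its holonomy $\phi_0$ is small, and $\beta(t)=\beta_0(t/T)$ is simple for $T=2\pi/n-\phi_0\cos2r$. The set $c(\rr)$ is determined by the oriented torus $\Sg_\beta$, so we get an infinite-dimensional family of non-congruent embedded tori. If $c(\rr)$ is neither a point nor a circle, then $\Sg_\beta$ is not invariant under any non-trivial one-parameter subgroup of $U(2)$.
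\end{example}

\subsection{Embedded surfaces with singular curves}

A surface $\mathcal C_{\mu,\lambda}$ with singular curves is constructed in \cite[Ex.~5.8]{hr1} from a geodesic of any curvature $\mu$. We show that it is never embedded unless $\mu=0$.

\begin{proposition}
\label{prop:singular}
The singular curves of a complete embedded volume-preserving area-stationary $C^2$ surface $\Sg$ are great circles.
\end{proposition}

\begin{proof}
Suppose that a singular curve $\Ga$ is not a great circle. After a unitary map, $\Ga$ is the orbit of $(\cos\rho,\sin\rho)$ under the group $\Psi_\eps=\diag(e^{i\eps\tan\rho},e^{-i\eps\cot\rho})$, where $0<\rho<\pi/4$. We write $z=(\cos\varrho\,e^{i\xi_1},\sin\varrho\,e^{i\xi_2})$ with $\varrho\in[0,\pi/2]$. The horizontal orbits of $\Psi$ are exactly those in the torus $\{\varrho=\rho\}$. By Theorem~\ref{th:known}\,(ii), the group $\Psi$ permutes the characteristic arcs ending on $\Ga$, and each of them stops at its first return to this torus. Their other endpoints fill horizontal orbits, to which the same argument applies. Thus $\Sg$ is made of $\Psi$-orbits of arcs with endpoints in $\{\varrho=\rho\}$. At each singular point there end one \emph{inner} arc, contained in $\{\varrho<\rho\}$, and one \emph{outer} arc, contained in $\{\varrho>\rho\}$. We may assume that $N=V$ on $\Ga$.

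Let $H=0$. The outer arc $s\mapsto(\cos(\rho+s),\sin(\rho+s))$ passes through $(0,1)$. For $\eps=2\pi\tan\rho$ the map $\Psi_\eps$ fixes this point and multiplies the tangent vector of the arc by $e^{2\pi i\tan^2\rho}\neq1$. So $Z$ would take two values at $(0,1)$, a contradiction.

Let $H>0$, so that $r<\pi/4$. The curve $\Ga$ projects onto the boundary of the convex disc $B_0=\{\varrho\leq\rho\}$ of $\sph^2$. Each arc projects into the boundary of a disc $B$ of radius $r$, and $\partial B$ meets $\partial B_0$ orthogonally. The distance $d$ between the centers satisfies $\cos2d=\cos2r\,\cos2\rho$. Hence $r<d<\pi/4$, and $B$ contains neither of the poles $\varrho=0$ and $\varrho=\pi/2$. Let $a$ be the area of $B\cap B_0$ and $a'$ the area of $B-B_0$. These numbers are the same for all the arcs. The geodesic of $\sph^2$ tangent to $\partial B_0$ at a point of $\partial B\cap\partial B_0$ bisects $B$ and leaves $B_0$ on one side. Therefore $0<a<a'$.

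We lift the arcs to the universal cover of $\{z_1z_2\neq0\}$, with coordinates $(\varrho,\xi_1,\xi_2)$. There the orbits of $\Psi$ are the lines on which $\varrho$ and $y=\xi_1\cos^2\rho+\xi_2\sin^2\rho$ are constant. The form
\[
\omega-dy=(\cos^2\varrho-\cos^2\rho)\,d(\xi_1-\xi_2)
\]
descends to $\sph^2$ minus the poles. It vanishes along $\partial B_0$, and its differential is twice the area form. All the arcs, when oriented by $Z$, go around their discs $B$ in the same sense. By Stokes' theorem, after replacing $y$ by $-y$ if necessary, $y$ increases by $2a$ along every inner arc and by $2a'$ along every outer arc.

Start at a point over $\Ga$, where we may take $y=0$. Follow an outer arc $A_1$, then an inner arc backwards, and then an outer arc $A_2$. In the $(\varrho,y)$-plane, $A_1$ joins $(\rho,0)$ to $(\rho,2a')$, and $A_2$ joins $(\rho,2a'-2a)$ to $(\rho,4a'-2a)$. These endpoints interlace, and both arcs lie in $\{\varrho>\rho\}$, so the arcs meet. Thus $A_2$ meets $\Psi_\eps(A_1)$ for some $\eps$. As $\Sg$ is embedded, $A_2$ and $\Psi_\eps(A_1)$ are lifts through the same point of the same characteristic arc. So they have the same initial point, which contradicts $a'\neq a$.
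\end{proof}

Theorem~\ref{th:known}, Theorem~\ref{th:embedded} and Proposition~\ref{prop:singular} together give the classification.

\begin{theorem}
\label{th:classification}
Up to congruence, the complete embedded volume-preserving area-stationary $C^2$ surfaces in $(\stres,g_h)$ with mean curvature $H=\cot2r\geq0$ are exactly
\begin{itemize}
\item[(i)] the Pansu sphere $\mathcal S_H$,
\item[(ii)] the torus $\mathcal C_{0,H}$,
\item[(iii)] the Clifford torus $\{|z_1|=\cos r\}$,
\item[(iv)] if $H/\sqrt{1+H^2}$ is rational, the tori $\Sg_\beta$ given by the non-constant simple curves $\beta$.
\end{itemize}
In particular, all of them are compact. The area-stationary ones are those with $H=0$.
\end{theorem}

\subsection{The Heisenberg group}

We take $\hh^1=\cc\times\rr$ with coordinates $(z,x)$, contact form $\omega=dx+\im(\bar z\,dz)$ and horizontal metric $|dz|^2$. Completeness refers to the metric $|dz|^2+\omega^2$. Let $H>0$ and $r=1/(2H)$. By \cite{rr}, the characteristic curves of a $C^2$ surface of constant mean curvature $H$ are arcs of the helices
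\[
\ga_{c,\theta}(\sigma)=\big(c+re^{-i\sigma},\ \theta+r^2\sigma-r\im(\bar c\,e^{-i\sigma})\big),\qquad(c,\theta)\in\cc\times\rr .
\]

\begin{theorem}
\label{th:heisenberg}
The complete embedded $C^2$ surfaces in $\hh^1$ with empty singular set and constant mean curvature $H>0$ are exactly the images of the maps $F(t,\sigma)=\ga_{c(t),\theta(t)}(\sigma)$, where $c:\rr/T\zz\to\cc$ is a $C^2$ curve of diameter less than $2r$, and
\[
|\dot c|<H,\qquad\dot\theta=1-\im(\bar c\,\dot c),\qquad\theta(T)-\theta(0)=2\pi r^2 .
\]
In particular, they are properly embedded annuli, contained in a vertical solid cylinder and invariant under the vertical translation of length $\pi/(2H^2)$.
\end{theorem}

\begin{proof}
For any $C^1$ curve $(c,\theta)$ we have $v=\omega(F_t)=\dot\theta+\im(\bar c\,\dot c)+2r\im(e^{i\sigma}\dot c)$. We normalize $t$ by $\dot\theta+\im(\bar c\,\dot c)=1$. Then $v>0$ means that $|\dot c|<H$, the vector $F_t$ is bounded, and normalized parameterizations differ by translations. The second identity in \eqref{eq:v} holds with $s=r\sigma$. So the proof of Theorem~\ref{th:representation} shows that a complete surface is a quotient of such an $F$ by translations, with $(c,\theta)$ of class $C^2$ on $\rr$. Now put $G=2\pi r^2\,\zz$ and
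\[
\delta=|c(t')-c(t)|,\quad\Theta=\theta(t')-\theta(t)+\im\big(\overline{c(t)}\,c(t')\big),\quad h(\delta)=\int_0^\delta\sqrt{4r^2-x^2}\,dx .
\]

A left translation and a screw motion take the helices with parameters $t$ and $t'$ to $\ga_{0,0}$ and $\ga_{\delta,\Theta}$. For $0<\delta<2r$ their projections cross transversally where $\cos\sigma=\delta/(2r)$ and $\sigma'=\pi-\sigma$ modulo $2\pi$. The difference of heights there is $\Theta+r^2(\pi-2\sigma)+r\delta\sin\sigma$, which equals $\Theta\pm h(\delta)$ modulo $G$. For $\delta=0$ the helices meet, and then coincide, if and only if $\Theta\in G$. Thus Lemma~\ref{lem:meet} holds.

Write $c(t')-c(t)=\delta e^{i\psi}$. Then $\dot\Theta=1-\delta^2\dot\psi\geq1-\delta/(2r)$ and $\delta^2|\dot\psi|+h'(\delta)|\dot\delta|\leq2r|\dot c|<1$. So Lemma~\ref{lem:monotone} holds, with this bound for $\dot\Theta$. The generator $\theta_0=2\pi r^2$ of $G$ equals $2h(2r)$. The proof of the rational case of Theorem~\ref{th:embedded} now applies. It shows that the surface is embedded if and only if $\delta<2r$ everywhere and there is $T>0$ with $c(t+T)=c(t)$ and $\theta(t+T)=\theta(t)+2\pi r^2$. Such a surface is invariant under the vertical translation of length $2\pi r^2$ and has compact quotient, so it is complete and proper.
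\end{proof}

\section{Area-stationary surfaces of arbitrary genus}
\label{sec:genus}

For an integer $m\geq2$ let $\alpha=\pi/m$. We define $f_m:\cc\to\rr$ by
\[
f_m(x+iy)=xy-y|y|\cot\alpha\quad\text{if }|\arg(x+iy)|\leq\alpha,\qquad f_m(e^{i\alpha}z)=-f_m(z).
\]
The two conditions are compatible, since $f_m(a_0+a_1e^{i\alpha})=a_0a_1\sin\alpha$ for $a_0,a_1\geq0$ and $f_m(\bar z)=-f_m(z)$. The function $f_m$ is $C^{1,1}$ and homogeneous of degree two, and its gradient vanishes only at the origin. Its graph is one of the area-minimizing cones in $\hh^1$ described in \cite{ritore}. For $m,k\geq2$ we put $u_1(z)=f_m(z_1)$, $u_2(z)=f_k(z_2)$ and
\[
\Xi_{m,k}=\{z\in\stres:\ f_m(z_1)=f_k(z_2)\} .
\]

Let $\alpha'=\pi/k$, $P_j=(e^{ij\alpha},0)$ and $Q_l=(0,e^{il\alpha'})$. As in \cite{lawson}, the sphere is tiled by the $4mk$ tetrahedra $W_{jl}$ with vertices $P_j$, $P_{j+1}$, $Q_l$, $Q_{l+1}$. Inside $W_{jl}$ the functions $u_1$ and $u_2$ have signs $(-1)^j$ and $(-1)^l$. We call $W_{jl}$ \emph{even} or \emph{odd} according to the parity of $j+l$. For $j+l$ even, the unitary map $\diag(e^{ij\alpha},e^{il\alpha'})$ takes $W_{00}$ to $W_{jl}$ and multiplies both $u_1$ and $u_2$ by $(-1)^j$. On $W_{00}$ we have
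\begin{equation}
\label{eq:coord}
z=a_0P_0+a_1P_1+b_0Q_0+b_1Q_1,\qquad u_1=a_0a_1\sin\alpha,\qquad u_2=b_0b_1\sin\alpha',
\end{equation}
with non-negative coefficients.

\begin{theorem}
\label{th:genus}
The set $\Xi=\Xi_{m,k}$ is a compact, connected, embedded surface of class $C^{1,1}$ and genus $(m-1)(k-1)$. Its singular set is the union of the arcs $P_jQ_l$ with $j+l$ odd. Moreover $\Xi$ is area-stationary: the area has zero derivative at $\Xi$ along the flow of every smooth vector field on $\stres$.
\end{theorem}

\begin{proof}
The Euclidean gradient of $u_1-u_2$ does not vanish on $\stres$, and by homogeneity it is tangent to $\stres$ at the points of $\Xi$. So $\Xi$ is a compact embedded $C^{1,1}$ surface. We take the unit normal $N$ in the direction of this gradient.

An odd tetrahedron meets $\Xi$ only along its four edges of the form $P_jQ_l$. In $W_{00}$, equation \eqref{eq:coord} says that $\Xi$ is given by the vanishing of a $2\times2$ determinant. Hence $\Xi\cap W_{00}$ is the image of the square $[0,1]^2$ under the smooth embedding $(\sigma,s)\mapsto w/|w|$, where
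\[
w=(1-s)\,x(\sigma)+s\,\tilde x(\sigma),\quad x=(1-\sigma)P_0+\sigma Q_1,\quad\tilde x=\sigma\sin\alpha'\,P_1+(1-\sigma)\sin\alpha\,Q_0 .
\]
Thus $\Xi$ has a cell decomposition with $2m+2k$ vertices, $4mk$ edges $P_jQ_l$, and $2mk$ faces. The edges form a connected graph, and the genus is $(m-1)(k-1)$.

A direct computation gives
\[
\im(\tilde x,x)=0,\qquad\im(w_\sigma,w)=2s(1-s)\sin\alpha\,\sin\alpha' .
\]
By the first equality the curves $\sigma=\text{const}$ are arcs of horizontal great circles. By the second one the singular points of the face are those with $s\in\{0,1\}$, which form the edges $P_0Q_1$ and $P_1Q_0$. So $H=0$ in the interior of the face, and there $Z=\pm\partial_s/|\partial_s|$ with a constant sign. In particular $\nu_h=-J(Z)$ extends smoothly to the closed face.

Let $Y$ be a smooth vector field with flow $\varphi_t$, and let $e_1,e_2$ be a positive orthonormal basis of the tangent plane at an interior point of a face. The area density of $\varphi_t(\Xi)$ at the image point is the maximum of $dv(\,\cdot\,,d\varphi_t(e_1),d\varphi_t(e_2))$ over the unit horizontal vectors. It is Lipschitz in $t$, uniformly in the point, and it is differentiable at $t=0$. If $X$ is a local unit horizontal extension of $\nu_h$, then the density is at least $(\varphi_t^*\iota_Xdv)(e_1,e_2)$, with equality for $t=0$. So its derivative is the value at $(e_1,e_2)$ of
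\[
\mathcal L_Y\iota_Xdv=(\divv X)\,\iota_Ydv+d\big(dv(X,Y,\cdot)\big).
\]
The first term vanishes on the face by \eqref{eq:div}. By dominated convergence and Stokes' theorem,
\[
\frac{d}{dt}\Big|_{t=0}A(\varphi_t(\Xi))=\sum_{\text{faces }C}\ \int_{\partial C}dv(\nu_h,Y,\cdot).
\]

Each edge $P_jQ_l$ appears twice in this sum, with opposite orientations. Let $\nu^+$ and $\nu^-$ be the limits of $\nu_h$ from the two adjacent faces. The half-turn about the edge is
\[
\Pi(z)=(e^{2ij\alpha}\bar z_1,\,e^{2il\alpha'}\bar z_2).
\]
It preserves the horizontal distribution, exchanges the two faces, and changes the sign of $u_1-u_2$. Hence $\nu^-=-d\Pi(\nu^+)$. Since $d\Pi$ is minus the identity on the plane orthogonal to the edge, $\nu^+-\nu^-$ is tangent to the edge. Therefore the two contributions of each edge cancel.
\end{proof}

\begin{remark}
The cancellation along a singular edge is the equal angle condition of J.-H.~Cheng, J.-F.~Hwang and P.~Yang \cite{chy}. The torus $\Xi_{2,2}=\{x_1y_1=x_2y_2\}$ is smooth, and it is congruent to $\mathcal C_{0,0}$ by Theorem~\ref{th:classification}. The other surfaces $\Xi_{m,k}$ have genus at least two, so they are not $C^2$ by \cite[Cor.~F]{chmy}. Together with the great spheres, the surfaces $\Xi_{2,k}$ realize every genus.
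\end{remark}

Next we show that these surfaces solve a minimization problem. The argument uses a subcalibration, as in the proof by G.~De Philippis and E.~Paolini \cite{dp} that the Simons cone is minimizing. Let $E_0=\{u_1<u_2\}\subset\stres$, and let $W$ be the union of the even tetrahedra.

\begin{theorem}
\label{th:minimizing}
There is a function $\kappa$, positive almost everywhere on $W$, such that
\[
\mathcal P(E)\geq A(\Xi_{m,k})+\int_{E\triangle E_0}\kappa\,dv
\]
for every measurable set $E$ with $E\triangle E_0\subset W$. In particular, $E_0$ is the unique minimizer of the perimeter among these sets, up to sets of measure zero.
\end{theorem}

\begin{proof}
Let $K$ be the union of all the edges of the tetrahedra, and let $\nabla_h$ denote the horizontal projection of the Euclidean gradient $\nabla$. On $\stres-K$ we define
\[
X=\frac{X_0}{|X_0|+\max\{-u_1u_2,0\}},\qquad X_0=|u_2|\,\nabla_hu_1-|u_1|\,\nabla_hu_2 .
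\]
The denominator is positive off $W$. Let us check that $X_0\neq0$ on $W-K$. By symmetry it suffices to work in $W_{00}$, where
\[
i\nabla u_1=-a_0P_0+a_1P_1,\qquad i\nabla u_2=-b_0Q_0+b_1Q_1 .
\]
The vector $u_2\nabla u_1-u_1\nabla u_2$ is tangent to $\stres$. Its horizontal part $X_0$ vanishes if and only if
\[
u_2\,(-a_0P_0+a_1P_1)+u_1\,(b_0Q_0-b_1Q_1)=\mu z
\]
for some $\mu\in\rr$. Off $K$ we have $z_1z_2\neq0$, and $u_1$ or $u_2$ is positive. If $u_1>0$ then $a_0,a_1>0$, so $\mu=-u_2=u_2=0$. This forces $b_0=b_1=0$, which is impossible. The case $u_2>0$ is symmetric. Hence $X$ is a locally Lipschitz horizontal field on $\stres-K$ with $|X|\leq1$, and $X=\nu_h$ on $\Xi-K$.

Let $z$ be an interior point of $W_{00}$ and $\lambda=u_1(z)/u_2(z)$. Let $q$ be the quadratic form on $\rr^4$ that equals $u_1-\lambda u_2$ on $W_{00}$. Along the surface $\{q=0\}$, which passes through $z$, the field $X$ is the horizontal unit normal $\nabla_hq/|\nabla_hq|$. By \eqref{eq:div},
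\[
\divv X=\frac{2\,q(Z)}{|\nabla_hq|},\qquad\text{where}\quad Z=\frac{i\nabla q+\escpr{\nabla q,V}\,z}{|\nabla_hq|} .
\]
We have $q(z)=0$ and $\escpr{\nabla q,i\nabla q}=0$, so the multiple of $z$ does not contribute to $q(Z)$. Since $i\nabla q=-a_0P_0+a_1P_1+\lambda b_0Q_0-\lambda b_1Q_1$, we get $q(i\nabla q)=-u_1+\lambda^3u_2=(\lambda^2-1)\,u_1$. Thus
\[
\divv X=\frac{2\,(\lambda^2-1)\,u_1}{|\nabla_hq|^3},
\]
which has the sign of $u_1-u_2$. By symmetry, in the interior of every even tetrahedron $\divv X$ is negative on $E_0$ and positive outside $\overline E_0$. We put $\kappa=|\divv X|$.

The set $K$ is a finite union of great circles. So there are Lipschitz functions $\chi_\eps:\stres\to[0,1]$, vanishing near $K$ and increasing to $1$ on $\stres-K$ as $\eps\to0$, such that $\int|\nabla\chi_\eps|\,dv=O(\eps)$. The divergence theorem on $E_0$ and the sign of $\divv X$ give
\[
\mathcal P(E)\geq\int_E\divv(\chi_\eps X)\,dv\geq\int_\Xi\chi_\eps|N_h|\,d\Xi+\int_{E\triangle E_0}\chi_\eps\,\kappa\,dv-\int_{\stres}|\nabla\chi_\eps|\,dv .
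\]
We conclude by letting $\eps\to0$.
\end{proof}

The Berger metrics $g_\tau=\escpr{\cdot\,,\cdot}+(\tau^2-1)\,\omega^2$ approximate $g_h$ as $\tau\to\infty$. In \cite[\S4]{torralbo}, Torralbo takes an embedded surface of least $g_\tau$-area in $W_{00}$ spanning the quadrilateral $P_0Q_0P_1Q_1$, and extends it by half-turns about the edges. The result is a closed embedded minimal surface $\Sg_\tau$ in $(\stres,g_\tau)$, with one congruent piece in each even tetrahedron. For $\tau=1$ this is Lawson's construction. We denote the $g_\tau$-area by $A_\tau$.

\begin{corollary}
\label{cor:berger}
As $\tau\to\infty$, we have $A_\tau(\Sg_\tau)/\tau\to A(\Xi_{m,k})$, and $\Sg_\tau$ bounds a region that converges in measure to $E_0$.
\end{corollary}

\begin{proof}
In each even tetrahedron the pieces of $\Sg_\tau$ and $\Xi$ have the same boundary, so together they bound modulo two a subset of that tetrahedron. Hence $\Sg_\tau$ bounds a region $E_\tau$ with $E_\tau\triangle E_0\subset W$. The area element of $g_\tau$ is $(\tau^2|N_h|^2+\escpr{N,V}^2)^{1/2}\,d\Sg$. By Theorem~\ref{th:minimizing} and the minimizing property of the pieces of $\Sg_\tau$,
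\[
A(\Xi)+\int_{E_\tau\triangle E_0}\kappa\,dv\leq\mathcal P(E_\tau)\leq\frac{A_\tau(\Sg_\tau)}{\tau}\leq\frac{A_\tau(\Xi)}{\tau} .
\]
The last term tends to $A(\Xi)$. Both assertions follow, because $\kappa>0$ almost everywhere on $W$.
\end{proof}

\end{document}
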